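\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\bi}{{\bar i}}
\newcommand{\bN}{{\bar N}}
\newcommand{\sF}{\mathscr F_{\bar i}}
\newcommand{\sL}{\mathscr L_{\bar i}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\Large\bfseries A short proof of the Lagrangian intersection formula\\ for Witten--Reshetikhin--Turaev invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
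Anghel expressed the level $\cN$ Witten--Reshetikhin--Turaev invariant of a closed $3$-manifold as a state sum of graded intersections between Lagrangian submanifolds of one fixed configuration space in the punctured disc. We give a short proof which works directly with the intersection points. Two isotopies of curves and the relation $R\,\Delta(F)=\Delta(F)\,R$ replace the homological model of Verma modules on which the earlier proof rests. The framing monomial in the original statement has to be corrected. We give the right monomial, and an example showing that the correction is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

The invariants $\tau_\cN(M)$, foreseen by Witten \cite{W} and constructed by Reshetikhin and Turaev \cite{RT}, are weighted sums of coloured Jones polynomials of a surgery link for $M$. This definition is algebraic. Work of Lawrence \cite{L} and Bigelow \cite{B} showed that the Jones polynomial also counts intersection points in a configuration space. Anghel extended this to coloured Jones polynomials \cite{A2,A3} and then, with categorification in view, to $\tau_\cN(M)$ \cite{A1}. In her model all the colours that occur at level $\cN$ are handled in the same space.

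The proof in \cite{A1} builds on \cite{A2,A3} and on Martel's theorem \cite{M1}, which identifies the twisted Borel--Moore homology of configuration spaces with tensor products of Verma modules, compatibly with the braid action. In this paper we prove the formula without any of these results. The only outside input is the standard definition of the quantum invariants.

\subsection{Homological tools}
Fix a level $\cN\geq2$. Let $L=L_1\cup\dots\cup L_l$ be a framed oriented link which is the closure of a braid $\beta\in B_n$, and let $C(k)\in\{1,\dots,l\}$ label the component through the $k$th strand. The model lives in the unordered configuration space
\[
X=\Conf_{n(\cN-2)+l+1}(\mathscr D_{2n+3l+1})
\]
of a disc with $2n+3l+1$ punctures, on which $\beta$ acts through the first $n$ punctures. For each $\bi\in\{0,\dots,\cN-2\}^n$ there are two classes in a covering of $X$. The class $\sF$ is supported on a product of curves, and $\sL$ on a product of configuration spaces of ovals. Their graded intersection after braiding is
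\[
\langle\beta\sF,\sL\rangle\in\mathbb Z[x_1^{\pm1},\dots,x_l^{\pm1},y_1^{\pm1},\dots,y_l^{\pm1},d^{\pm1}].
\]
These objects are defined in Section \ref{S:3}.

\subsection{Topological model for WRT invariants}
Let $(lk_{jk})$ be the linking matrix of $L$, with the framings $lk_{jj}=f_j$ on its diagonal. Let $w_j$ be the sum of the signs of the crossings of $L_j$ with itself in $\beta$.

\begin{defn}[Lagrangian intersection]
Using auxiliary variables $t_{jk}$, we put
\begin{equation}\label{eq:Lambda}
\Theta=\prod_{j,k=1}^l t_{jk}^{\,lk_{jk}}\cdot\prod_{j=1}^l x_j^{f_j-w_j},
\qquad
\Lambda_\bi(\beta)=\Theta\cdot\prod_{k=1}^n x_{C(k)}^{-1}\cdot\langle\beta\sF,\sL\rangle .
\end{equation}
\end{defn}

This Laurent polynomial does not involve any colours. They enter through the specialisations $\psi_{\xi,\bN}$ of \eqref{eq:psi}, where $\xi=e^{\pi\sqrt{-1}/\cN}$.

\begin{thm}[State sum model for the WRT invariants]\label{T:main}
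Let $M$ be the closed oriented $3$-manifold obtained by surgery along $L=\widehat\beta$. Then
\[
\tau_\cN(M)=\frac{\{1\}_\xi^{-l}}{\cD^{b}\,\Delta_+^{b_+}\Delta_-^{b_-}}
\sum_{i_1,\dots,i_n=0}^{\cN-2}\ \
\sum_{\substack{1\leq N_1,\dots,N_l\leq\cN-1\\ i_k\leq N_{C(k)}-1\text{ for all }k}}
\Lambda_\bi(\beta)\Big|_{\psi_{\xi,\bN}} .
\]
\end{thm}

The constants in front are the usual ones, recalled in \eqref{eq:tau}.

\begin{rmk}[Comparison with the original statement]
This is the main theorem of \cite{A1}, for all levels, manifolds and braid presentations, with one correction. The arXiv version of 9 June 2021, to which we refer throughout, has $\prod_j x_j^{f_j-\sum_{k\neq j}lk_{jk}}$ in place of $\Theta$, and $x^{f-w}$ in its section on knots. With either monomial the formula is false, already for lens spaces at level $3$ (Proposition \ref{P:counter}). The missing factor is the Gaussian $\xi^{\frac12\sum lk_{jk}(N_j-1)(N_k-1)}$, which the variables $t_{jk}$ supply. The correction does not affect the intersection pairing. A convention needed to make the pairing well defined is explained in Remark \ref{R:cut}.
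\end{rmk}

\subsection{The method and earlier work}
We pair a system of arcs with families of nested loops, and regard the result as a linear form on a tensor product of Verma modules. A loop around two neighbouring punctures then acts as $\Delta(F)$, and their half twist leaves it in place. Any tensor is a combination of vectors $\Delta(F)^r(v\otimes F^av)$. So the half twist is determined by what it does when one of the two punctures carries no loops, and there it only contributes a monomial. Thus we need no basis theorem for homology and no quantum binomial identity. The rest of the model contributes a factor independent of the braid, which we read off from the trivial braid.

Nested loops, with the coproduct given by splitting a loop and a commuting braid action, come from G\'omez--Sierra \cite{GS} and Felder--Wieczerkowski \cite{FW}; see also \cite{FuW}. The identification of the half twist with the $R$-matrix is not new. Its integral homological form is proved in \cite{M1} by computing the action of a generator, and \cite{BM} treats other Lie algebras. Determining an $R$-matrix by linear intertwining relations is an idea of Jimbo \cite{J}. Quantum traces are written as sums of pairings of dual classes in \cite{A2,M2}, and the ovals and the curves encoding the Kirby colour are Anghel's. Our contribution is the direct argument assembled from these ideas, together with the corrected framing factor.

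\subsection*{Structure of the paper}
Sections \ref{S:2} and \ref{S:3} contain the algebraic and geometric definitions. In Section \ref{S:4} we recover the braiding, and so the coloured Jones polynomials, from nested loops. Section \ref{S:5} deduces Theorem \ref{T:main}. Section \ref{S:6} treats surgeries along knots and gives the counterexample.

\section{Notations}\label{S:2}

We write $\{a\}_q=q^a-q^{-a}$, $[a]_q=\{a\}_q/\{1\}_q$ and $|\bi|=i_1+\dots+i_n$.

\begin{defn}[Specialisation of coefficients]
For colours $\bN=(N_1,\dots,N_l)$, put $\lambda_j=N_j-1$ and
\[
C(\bN)=\{\bi\mid 0\leq i_k\leq\lambda_{C(k)}\text{ for all }k\}.
\]
The specialisation $\psi_{q,\bN}$ is given by
\begin{equation}\label{eq:psi}
x_j\mapsto q^{\lambda_j},\qquad y_j\mapsto q^{N_j},\qquad d\mapsto q^{-2},\qquad t_{jk}\mapsto q^{\lambda_j\lambda_k/2}.
\end{equation}
Replacing $q$ by $\xi$ always means setting $q^{1/2}=e^{\pi\sqrt{-1}/2\cN}$.
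\end{defn}

We recall the standard facts about $U_q(sl(2))$ over $\mathbb Q(q^{1/2})$ that we use (see \cite{O,KM}, and \cite{JK} for Verma modules). The coproduct is
\[
\Delta(K)=K\otimes K,\qquad \Delta(E)=E\otimes K+1\otimes E,\qquad \Delta(F)=F\otimes1+K^{-1}\otimes F .
\]
The Verma module $\cM_\lambda$ has basis $F^iv$ for $i\geq0$, where $Ev=0$ and $F^iv$ has weight $\lambda-2i$. The elements $H$ and $K=q^H$ record the weight. For an integer $\lambda\geq0$, the quotient of $\cM_\lambda$ by the span of the $F^iv$ with $i>\lambda$ is the simple module $V_{\lambda+1}$. The braiding
\[
\check R=\mathrm{flip}\circ q^{H\otimes H/2}\sum_{s\geq0}q^{s(s-1)/2}\frac{\{1\}_q^s}{[s]_q!}\,E^s\otimes F^s\colon\ \cM_\lambda\otimes\cM_\mu\to\cM_\mu\otimes\cM_\lambda
\]
is an isomorphism of modules and descends to the simple quotients. We normalise it as $R=q^{-\lambda\mu/2}\check R$. Since $R$ is a module map and $Ev=0$,
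\begin{equation}\label{eq:R}
R\,\Delta(F)=\Delta(F)\,R,\qquad R(v\otimes F^av)=q^{-a\lambda}\,F^av\otimes v .
\end{equation}

Let $R_k$ be $R$ acting on the factors $k$ and $k+1$. Applying $R_k^{\pm1}$ for each letter $\sigma_k^{\pm1}$ of $\beta$, from the first letter to the last, gives an endomorphism $\rho(\beta)$ of $\bigotimes_k\cM_{\lambda_{C(k)}}$. It descends to $V=\bigotimes_kV_{N_{C(k)}}$. Define $\check\rho(\beta)$ in the same way from $\check R$. The coloured Jones polynomial of the framed link is
\[
J_\bN(L,q)=\prod_jq^{(f_j-w_j)\lambda_j(\lambda_j+2)/2}\cdot\tr_V\big(K\check\rho(\beta)\big)\in\mathbb Z[q^{\pm1/2}].
\]

Counting crossings gives $\check\rho(\beta)=q^e\rho(\beta)$ with $2e=\sum_jw_j\lambda_j^2+\sum_{j\neq k}lk_{jk}\lambda_j\lambda_k$. Moreover $K$ may be replaced by $K^{-1}$ in the trace, because $\rho(\beta)$ is a module map and $V$ is a sum of simple modules, each with symmetric weights. Therefore
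\begin{equation}\label{eq:J}
J_\bN(L,q)=\psi_{q,\bN}(\Theta)\cdot\tr_V\big(K^{-1}\rho(\beta)\big).
\end{equation}

\begin{defn}[WRT invariant]
Let $b_+,b_-,b$ count the positive, negative and zero eigenvalues of $(lk_{jk})$. Then
\begin{equation}\label{eq:tau}
\tau_\cN(M)=\frac1{\cD^b\,\Delta_+^{b_+}\Delta_-^{b_-}}\sum_{1\leq N_1,\dots,N_l\leq\cN-1}[N_1]_\xi\cdots[N_l]_\xi\;J_\bN(L,\xi),
\end{equation}
where $\Delta_\pm$ is the value of the sum for the unknot with framing $\pm1$, and $\cD=|\Delta_+|$.
\end{defn}

\section{The local system and the homology classes}\label{S:3}

We describe the construction of \cite{A1} in words, listing the features that the proof uses.

\subsection{Local system}
Draw the disc as a rectangle, with punctures $z_1,\dots,z_n,z_0,\bar z_n,\dots,\bar z_1$ from left to right on a horizontal line. For each $j$ choose a strand $p_j$ with $C(p_j)=j$, and place three more punctures below $\bar z_{p_j}$. The base point of $X$ is a configuration on the bottom edge.

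\begin{defn}[Local system]
The character $\Phi$ of $\pi_1(X)$ sends a counterclockwise exchange of two particles to $d$. It sends a counterclockwise turn of one particle around $z_k$, $z_0$, $\bar z_k$ to $x_{C(k)}^2$, $x_1^2$, $x_{C(k)}^{-2}$ respectively. Around the three punctures below $\bar z_{p_j}$ its values are $y_j^2$, $y_j^{-2}$ and, for the lowest one, $y_j^{-1}$.
\end{defn}

The positive generator $\sigma_k$ acts by the clockwise half twist of $z_k$ and $z_{k+1}$. (The opposite convention replaces $L$ by its mirror image.) The braid $\beta$ preserves the colouring $C$, and hence $\Phi$.

\subsection{Homology classes}
Join $z_k$ to $\bar z_k$ by disjoint arcs which go up, across and down. For $k=p_j$, prolong the arc through the two punctures with monodromies $y_j^{\pm2}$. The \emph{oval} $O_k$ is the boundary of a thin neighbourhood of the $k$th arc, and $O_0$ is a small circle around $z_0$. We orient the ovals counterclockwise and write $O_k^\circ$ for $O_k$ minus a highest point.

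Let $Q$ be a smaller rectangle, standing on the bottom edge, whose punctures are $z_1,\dots,z_n$ and which meets each $O_k$ with $k\geq1$ in a single arc $U_k\subset O_k^\circ$. Thus $U_k$ descends from the top edge of $Q$ on the left of $z_k$, passes beneath $z_k$, and returns on its right. Braids are supported in the interior of $Q$.

\begin{defn}[Geometric supports]
The support of $\sL$ is
\[
O_0^\circ\times\prod_{k=1}^n\Conf_{m_k}(O_k^\circ),
\]
where $m_k=\cN-1$ if $k\in\{p_1,\dots,p_l\}$ and $m_k=\cN-2$ otherwise. The support of $\sF$ is the product of the following disjoint curves, oriented from their starting points on the bottom edge:
\begin{enumerate}
\item[(i)] inside $Q$, a system $A_\bi$ with $i_k$ arcs ending at $z_k$ for each $k$, all starting to the left of $z_1$;
\item[(ii)] to the right of $Q$, $\cN-2-i_k$ arcs ending at $\bar z_k$ for each $k$, and one arc ending at $z_0$;
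\item[(iii)] to the right of $Q$, curves $\kappa_1,\dots,\kappa_l$ which return to the bottom edge.
\end{enumerate}
Each arc in (i) and (ii) crosses the oval around its endpoint once and misses the other ovals. The curve $\kappa_j$ meets only $O_{p_j}$, in two points, and forms a bigon with an arc of $O_{p_j}^\circ$. This bigon meets no other curve and contains exactly one puncture, of monodromy $y_j^2$ or $y_j^{-2}$.
\end{defn}

In \cite{A1} the curves issue from one boundary point; we have moved their endpoints apart. Both supports are contractible, and a path from the base point to a support selects a lift to the covering. For $\sF$ we take a path in the bottom edge.

\begin{defn}[Intersection pairing]
Choose a representative of $\beta$ for which the curves are transverse to the ovals. For a common point $P$ of the supports of $\beta\sF$ and $\sL$, let $\ell_P$ be the loop which goes from the base point to the first support, inside it to $P$, and back through the second support and its path. Let $\epsilon_P$ be the product of the local intersection signs at the points of $P$. Then
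\begin{equation}\label{eq:pair}
\langle\beta\sF,\sL\rangle=\sum_P\epsilon_P\,\Phi(\ell_P).
\end{equation}
\end{defn}

This is the formula by which the homological pairing is evaluated in \cite[Section 3]{A1}, with the permutation signs absorbed in $d$. We use nothing else about the pairing.

It remains to choose the lift of $\sL$. For the trivial braid there are $2^l$ intersection points, given by a choice of one of two points on each $\kappa_j$. Changing the $j$th choice reverses the sign and alters $\ell_P$ by the boundary of the bigon. So the pairing is $\pm g\prod_j(1-y_j^{\pm2})$ for some $g$ in the image of $\Phi$. This image contains $d$ and the $y_j$. We can therefore choose the lift, and the overall sign, so that
\begin{equation}\label{eq:norm}
\langle\sF,\sL\rangle=d^{-|\bi|}\prod_{j=1}^l(y_j-y_j^{-1}).
\end{equation}
This is the normalisation used in \cite{A1}, where the lifts are specified by drawings (see Step 1 in Section 4 and Step IV in Section 5 there).

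\begin{rmk}[Cutting the ovals]\label{R:cut}
A cyclic shift of $m_k$ particles on $O_k$ has monodromy $d^{m_k-1}$, so \eqref{eq:pair} needs a rule for choosing paths on the ovals. Removing the highest points is the rule adopted in the revised version of \cite{A3}. Alternatively, one can take the monodromies around $z_0$ and $\bar z_k$ to be $1$ and $x_{C(k)}^{-2}d^{1-m_k}$; compare the level-dependent local systems of \cite{A4}. Then $\Phi$ is trivial on the uncut support, and no cut is needed. Our proof never uses the monodromies around $z_0$ and $\bar z_k$, so it covers both versions.
\end{rmk}

\section{Coloured Jones polynomials for framed links}\label{S:4}

This section takes place in $Q$. Each puncture carries one of the variables $x_j$ and keeps it when it moves.

\subsection{Arcs and loops}
\begin{defn}[Weight of a motion]
Consider a generic motion of distinct particles and punctures, with no two on the same vertical line at the start or at the end. A \emph{crossing} occurs when two of them exchange their left-to-right order. Its sign is $+$ if the lower one passes from left to right, and $-$ otherwise. It has weight $d^{\pm1}$ for two particles, $x_j^{\pm1}$ for a particle and a puncture carrying $x_j$, and $1$ for two punctures. The weight $\chi$ of the motion is the product over all crossings.
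\end{defn}

The weight is multiplicative. It respects the braid relations, so it is invariant under homotopy with fixed ends. On closed motions of the particles alone, it agrees with $\Phi$.

\begin{defn}[Pairing of arcs with loops]
An \emph{arc system} $\alpha$ is a family of disjoint arcs in the punctured rectangle, running from the bottom edge, left of all punctures, to punctures. A \emph{loop system} $\gamma$ is a family of disjoint oriented arcs with both ends on the top edge. Their initial points, none of which lies directly above a puncture, are the \emph{roots} of $\gamma$. Apart from their ends, all these curves avoid $\partial Q$. For transverse systems we set
\[
(\alpha\mid\gamma)=\sum_P\epsilon_P\,\chi(\omega_P).
\]
Here $P$ runs over the subsets of $\alpha\cap\gamma$ with exactly one point on each arc and on each loop. The motion $\omega_P$ follows the arcs from their initial points to $P$, and then follows the loops backwards to their roots.
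\end{defn}

The order in which the particles travel along the loops does not matter, since the product of the loops is contractible.

\begin{lem}[Invariance]\label{L:inv}
\leavevmode
\begin{enumerate}
\item[(a)] If an isotopy in the punctured rectangle takes $\gamma$ to $\gamma'$, with the roots tracing a motion $s$ on the top edge, then $(\alpha\mid\gamma')=\chi(s)\,(\alpha\mid\gamma)$.
\item[(b)] If no root of $\gamma$ lies above the segment $[z_k,z_{k+1}]$, then $(\sigma_k\alpha\mid\sigma_k\gamma)=(\alpha\mid\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) During a generic isotopy, the points $P$ move continuously, and the motions $\omega_P$ are deformed with their final ends tracing $s$. The only exceptions are tangencies between one arc and one loop. There the points $P$ are created or destroyed in pairs with opposite signs and homotopic motions, and these pairs cancel.

(b) Choose an isotopy $h_t$ from the identity to $\sigma_k$ which fixes $\partial Q$ and the other punctures, and moves $z_k,z_{k+1}$ on the circle with diameter $[z_k,z_{k+1}]$. Then $h_t\omega_P$ is a homotopy from $\omega_P$ to $\omega_{\sigma_kP}$. At its two ends only these two punctures move, and they cross no particle. So the weights agree, and so do the signs.
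\end{proof}

The argument for (b) also applies to isotopies which fix all punctures. Together with (a), it shows that $(\alpha\mid\gamma)$ is unchanged when such an isotopy is applied to $\alpha$ alone. In particular we may always assume transversality.

\subsection{The braiding from nested loops}
For the rest of this section we specialise by $\psi_{q,\bN}$, keeping $q$ an indeterminate. A puncture carrying $x_j=q^{\lambda_j}$ is said to have weight $\lambda_j$.

\begin{defn}[Linear form of an arc system]
Let $U_\bi$ be the loop system with $i_k$ nested copies of $U_k$ for each $k$, and let $e_\bi=F^{i_1}v\otimes\dots\otimes F^{i_n}v$. An arc system $\alpha$ defines a linear form
\[
\phi_\alpha(e_\bi)=(\alpha\mid U_\bi)
\]
on the tensor product of the Verma modules whose highest weights are the weights of the punctures, read from left to right.
\end{defn}

\begin{prop}[The half twist is the braiding]\label{P:key}
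For every arc system $\alpha$ we have $\phi_{\sigma_k\alpha}=\phi_\alpha\circ R_k$.
\end{prop}

\begin{proof}
Fix the numbers of loops around the punctures other than $z_k,z_{k+1}$, and omit these loops and tensor factors from the notation. Let $W(r;i,j)$ consist of $i$ copies of $U_k$, $j$ copies of $U_{k+1}$, and $r$ nested outer loops which surround all of these and are oriented in the same way.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth]
\foreach \s in {0,4.7,9.4}{
\begin{scope}[xshift=\s cm]
\draw[gray] (0,1.5)--(3.6,1.5);
\fill (1,0.4) circle (1.5pt);
\fill (2.6,0.4) circle (1.5pt);
\end{scope}}
\draw[->] (0.7,1.5)--(0.7,0.4) arc (180:360:0.3)--(1.3,1.5);
\draw[->] (2.3,1.5)--(2.3,0.4) arc (180:360:0.3)--(2.9,1.5);
\draw[->,thick] (0.3,1.5)--(0.3,0.4) arc (180:360:0.7)--(1.7,1.3) arc (180:0:0.1)--(1.9,0.4) arc (180:360:0.7)--(3.3,1.5);
\node at (1.8,-0.75) {\small cutting $W(1;1,1)$};
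\begin{scope}[xshift=4.7cm]
\draw[->] (0.7,1.5)--(0.7,0.4) arc (180:360:0.3)--(1.3,1.5);
\draw[->,thick] (0.3,1.5)--(0.3,0.4) arc (180:270:0.7)--(2.6,-0.3) arc (270:360:0.7)--(3.3,1.5);
\node at (1.8,-0.75) {\small $W(1;1,0)$};
\end{scope}
\begin{scope}[xshift=9.4cm]
\draw[->,rounded corners=4pt] (0.7,1.5)--(0.7,0.8)--(2.3,0.8)--(2.3,0.1)--(2.9,0.1)--(2.9,1.1)--(1.3,1.1)--(1.3,1.5);
\draw[->,thick] (0.3,1.5)--(0.3,0.4) arc (180:270:0.7)--(2.6,-0.3) arc (270:360:0.7)--(3.3,1.5);
\node at (1.8,-0.75) {\small $\sigma_kW(1;1,0)$};
\end{scope}
\end{tikzpicture}
\caption{Cutting an outer loop, and twisting inside it}
\end{figure}

\medskip\noindent\textbf{Step 1 (Cutting).} We claim that for every arc system $\alpha'$,
\begin{equation}\label{eq:cut}
(\alpha'\mid W(r;i,j))=\phi_{\alpha'}\big(\Delta(F)^r(F^iv\otimes F^jv)\big).
\end{equation}
For $r=0$ this is the definition. For $r>0$, push the middle of the innermost outer loop upwards, between the two inner families, into a collar of the top edge which $\alpha'$ does not meet. By Lemma \ref{L:inv}(a) the pairing is unchanged. Outside the collar this loop is now a new copy of $U_k$ followed by a new copy of $U_{k+1}$, and each $P$ has its point on one of the two.

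The points of the first kind contribute $(\alpha'\mid W(r-1;i+1,j))$. Those of the second kind are the intersection points of $\alpha'$ with $W(r-1;i,j+1)$, except that one particle must continue backwards along the new copy of $U_k$. Let it do so after the others have reached their roots. It then passes from right to left beneath $z_k$ and beneath $i$ particles. If $z_k$ has weight $\nu$, this contributes $q^{-\nu}d^{-i}=q^{2i-\nu}$. Hence
\[
(\alpha'\mid W(r;i,j))=(\alpha'\mid W(r-1;i+1,j))+q^{2i-\nu}\,(\alpha'\mid W(r-1;i,j+1)).
\]
On the other hand,
\begin{equation}\label{eq:cop}
\Delta(F)(F^iv\otimes F^jv)=F^{i+1}v\otimes F^jv+q^{2i-\nu}\,F^iv\otimes F^{j+1}v .
\end{equation}
So \eqref{eq:cut} follows by induction on $r$.

\medskip\noindent\textbf{Step 2 (Twisting).} Let $\lambda,\mu$ be the weights in positions $k,k+1$ after the half twist. We may take $\sigma_k$ to be supported inside the outer loops and away from the omitted ones. Being clockwise, it carries the left puncture, with the loops around it, over the right one. So $\sigma_kW(r;a,0)$ becomes $W(r;0,a)$ after an isotopy in which $a$ roots slide from left to right above the puncture of weight $\lambda$. This motion has weight $q^{-a\lambda}$. No root of $W(r;a,0)$ lies above $[z_k,z_{k+1}]$, so the two parts of Lemma \ref{L:inv} give
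\[
(\sigma_k\alpha\mid W(r;0,a))=q^{-a\lambda}\,(\sigma_k\alpha\mid\sigma_kW(r;a,0))=q^{-a\lambda}\,(\alpha\mid W(r;a,0)).
\]

\medskip\noindent\textbf{Step 3 (Comparison).} By \eqref{eq:cut} and then \eqref{eq:R}, the last identity reads
\[
\phi_{\sigma_k\alpha}\big(\Delta(F)^r(v\otimes F^av)\big)
=\phi_\alpha\big(q^{-a\lambda}\Delta(F)^r(F^av\otimes v)\big)
=\phi_\alpha\big(R\,\Delta(F)^r(v\otimes F^av)\big).
\]
The span of the vectors $\Delta(F)^r(v\otimes F^av)$ is stable under $\Delta(F)$. By \eqref{eq:cop} and induction on $i$, it contains every $F^iv\otimes F^jv$. So the two forms agree on all of $\cM_\lambda\otimes\cM_\mu$.
\end{proof}

\subsection{Intersection model}
\begin{thm}[Coloured Jones polynomials from arcs and loops]\label{T:J}
For all colours $\bN$, the specialised pairings $(A_\bi\mid U_\bi)$ are nonzero, and
\[
J_\bN(L,q)=\psi_{q,\bN}\Big(\Theta\prod_kx_{C(k)}^{-1}\Big)\sum_{\bi\in C(\bN)}q^{2|\bi|}\,\frac{(\beta A_\bi\mid U_\bi)}{(A_\bi\mid U_\bi)} .
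\]
\end{thm}

\begin{proof}
An arc of $A_\bi$ ending at $z_k$ meets each copy of $U_k$ once, always with the same sign, and meets no other loop. So $\phi_{A_\bi}$ vanishes on every basis vector other than $e_\bi$. Its value on $e_\bi$ is a nonempty sum of powers of $q$ with a common sign, and is therefore nonzero.

Applying Proposition \ref{P:key} to $\sigma_k^{-1}\alpha$ gives $\phi_{\sigma_k^{-1}\alpha}=\phi_\alpha\circ R_k^{-1}$. Removing the letters of $\beta$ one at a time, we get $\phi_{\beta A_\bi}=\phi_{A_\bi}\circ\rho(\beta)$. Hence the quotient in the statement is the coefficient of $e_\bi$ in $\rho(\beta)e_\bi$.

The vectors $e_\bi$ with $\bi\in C(\bN)$ project to a basis of $V$, and the others project to zero. So these coefficients are the diagonal entries of $\rho(\beta)$ on $V$. Finally $K^{-1}e_\bi=q^{2|\bi|}\prod_kq^{-\lambda_{C(k)}}\,e_\bi$, and the formula is \eqref{eq:J}.
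\end{proof}

\section{WRT from intersections in configuration spaces}\label{S:5}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\bi\in\{0,\dots,\cN-2\}^n$ and a generic configuration $P_0$ with $i_k$ points on each $U_k$. For a braid $\beta$ preserving the colouring $C$, put
\[
I(\beta)=\sum_P\epsilon_P\,\chi(\eta_P).
\]
Here $P$ runs over the configurations with one point on each arc of $\beta A_\bi$ and $i_k$ points on each $U_k$. The motion $\eta_P$ follows the arcs to $P$, and then slides the particles along the $U_k$ to $P_0$. We show that both of our pairings are multiples of $I(\beta)$, before any specialisation.

\medskip\noindent\textbf{Step I (The curves outside $Q$).}
The curves of types (ii) and (iii) are fixed by $\beta$, and each meets only one oval. In any intersection point of $\beta\sF$ with $\sL$ they account for the particle on $O_0$ and for exactly $m_k-i_k$ particles on $O_k$. The intersection points are therefore the pairs $(P,P')$, where $P$ is as above and $P'$ runs over a fixed set of $2^l$ configurations outside $Q$. Their signs are $\epsilon_P\epsilon_{P'}$.

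As the supports are contractible, we may traverse $\ell_{(P,P')}$ in three stages:
\begin{itemize}
\item move the inner particles to the initial points of $A_\bi$ and the outer particles to $P'$;
\item perform $\eta_P$ while the outer particles rest;
\item return from $(P_0,P')$ to the base point through the support of $\sL$ and its path.
\end{itemize}
The first and last stages depend only on $P'$. Any two motions $\eta_P$, even for different braids, differ by a closed motion in $Q$, on which $\chi=\Phi$. So $\Phi(\ell_{(P,P')})/\chi(\eta_P)$ depends only on $P'$. Summing, we obtain
\[
\langle\beta\sF,\sL\rangle=c\cdot I(\beta),\qquad\text{with $c$ independent of $\beta$.}
\]

\medskip\noindent\textbf{Step II (Parallel copies).}
Place the $i_k$ copies of $U_k$ in a thin band along $U_k$, which $\beta A_\bi$ crosses in transverse segments. An intersection point of $\beta A_\bi$ with $U_\bi$ is then a pair $(P,\pi)$, of sign $\epsilon_P$. Here $P$ is as above, and $\pi\in\prod_kS_{i_k}$ says which copy receives the first, second, \dots\ point of $P$ along each $U_k$.

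On the way back to the roots, first slide the particles along their copies, preserving their order along $U_k$, until they are level with $P_0$. During this slide the particles in a band lie on distinct cross-sections, so collapsing the bands causes no collision. Hence $\omega_{(P,\pi)}$ is homotopic to $\eta_P$ followed by a motion from $P_0$ to the roots. The weight of the latter depends only on $\pi$, and not on the width of the bands. Summing over $\pi$, we obtain
\[
(\beta A_\bi\mid U_\bi)=c'\cdot I(\beta),\qquad\text{with $c'$ independent of $\beta$.}
\]

\medskip\noindent\textbf{Step III (Summing over the colours).}
Steps I and II, applied to $\beta$ and to the trivial braid, give
\[
\langle\beta\sF,\sL\rangle\,(A_\bi\mid U_\bi)=\langle\sF,\sL\rangle\,(\beta A_\bi\mid U_\bi).
\]
Let $1\leq N_1,\dots,N_l\leq\cN-1$, so that $C(\bN)\subseteq\{0,\dots,\cN-2\}^n$. Specialise by $\psi_{q,\bN}$, with $q$ still an indeterminate. By \eqref{eq:norm},
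\[
\langle\beta\sF,\sL\rangle\Big|_{\psi_{q,\bN}}=\prod_j\{N_j\}_q\cdot q^{2|\bi|}\,\frac{(\beta A_\bi\mid U_\bi)}{(A_\bi\mid U_\bi)} .
\]
Theorem \ref{T:J} now gives
\[
\sum_{\bi\in C(\bN)}\Lambda_\bi(\beta)\Big|_{\psi_{q,\bN}}=\{1\}_q^{\,l}\,[N_1]_q\cdots[N_l]_q\;J_\bN(L,q).
\]
Both sides are Laurent polynomials in $q^{1/2}$, so we may set $q=\xi$. Substituting in \eqref{eq:tau} and interchanging the sums over $\bN$ and $\bi$ proves the theorem.
\end{proof}

\section{Surgeries along knots}\label{S:6}

For $l=1$ we drop the indices from the variables and write $w$ for the writhe of $\beta$.

\begin{coro}[Model for knot surgeries]
Let $M$ be obtained by surgery with framing $f$ along a knot $\widehat\beta$, where $\beta\in B_n$. Then
\[
\tau_\cN(M)=\frac{\{1\}_\xi^{-1}}{\cD^b\,\Delta_+^{b_+}\Delta_-^{b_-}}
\sum_{i_1,\dots,i_n=0}^{\cN-2}\ \sum_{N=1+\max_ki_k}^{\cN-1}
\xi^{f(N-1)^2/2}\,\Big(x^{f-w-n}\,\langle\beta\sF,\sL\rangle\Big)\Big|_{\psi_{\xi,N}} .
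\]
\end{coro}

\begin{prop}[The Gaussian factor is needed]\label{P:counter}
Theorem \ref{T:main} becomes false if $\Theta$ is replaced by $\prod_jx_j^{f_j-\sum_{k\neq j}lk_{jk}}$ or by $\prod_jx_j^{f_j-w_j}$, whichever lifts of the two supports are used.
\end{prop}

\begin{proof}
Take $\cN=3$, and let $M_f$ be the lens space obtained by surgery with framing $f>0$ on the closure of the trivial braid in $B_1$. Then $b_+=1$ and $b_-=b=0$, and both monomials equal $x^f$. The modified formula depends on $f$ only through the numbers $\xi^{f(N-1)}$. Since $\xi^6=1$, it takes the same value for $f=2$ and $f=8$. But $[1]_\xi=[2]_\xi=1$, so \eqref{eq:tau} gives
\[
\tau_3(M_f)=\frac{1+\xi^{3f/2}}{\Delta_+}=\frac{1+(\sqrt{-1})^f}{\Delta_+}.
\]
This is zero for $f=2$ and nonzero for $f=8$.
\end{proof}

\end{document}
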